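\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem \ref{immersion}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the Monodromy of Meromorphic Cyclic Opers:\\
A Short Proof of Alley's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Alley's theorem that the map sending the cyclic oper
$y^{(n)}=py$ to its Stokes data is an immersion, where $p$ is a normalized
polynomial of degree divisible by $n$. Suppose that a variation of $p$ fixes the
Stokes matrices to first order. Liouville's theorem shows that, to first order, it
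multiplies all the canonical solutions by one scalar function. The Leibniz rule
then shows that the variation is zero. No representation theory is used, and the
isomonodromy equations are not needed.
\end{abstract}

\section{Introduction}

This paper concerns the differential equation
\begin{equation}\label{scalar}
y^{(n)}=py,
\end{equation}
where $n\geq2$ and $p$ is a polynomial of degree $d\geq 2$. Its companion system
is a meromorphic cyclic $\mathrm{SL}(n,\C)$-oper on the Riemann sphere whose only
pole is at infinity. After an affine change of the variable $z$, the polynomial
belongs to
$$
\mathcal P_{n,d}=\{z^d+c_{d-2}z^{d-2}+\dots+c_1z+c_0\}\cong\C^{d-1},
$$
and we identify this space with the space of normalized opers.

When $d=kn$, the equation has $2k+2$ Stokes matrices, whose definition we recall
in Sections \ref{stokes} and \ref{opers}. They form a point $\nu(p)$ of the complex
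manifold
$$
\mathcal B=\{(S_1,\dots,S_{2k+2})\in(U_+\times U_-)^{k+1}\mid
S_{2k+2}\cdots S_1\in T\}.
$$
Here $U_+$, $U_-$ and $T$ are the upper unipotent, lower unipotent and diagonal
subgroups of $\mathrm{SL}(n,\C)$. Our purpose is to give a simpler proof of the
main theorem of C.~L.~Alley's paper \cite{alley}.

\begin{theorem}[Alley]\label{immersion}
Let $d=kn$ with $k\geq1$ an integer. Then $\nu:\mathcal P_{n,d}\to\mathcal B$ is a
holomorphic immersion.
\end{theorem}

The argument, given in Section \ref{proof}, runs as follows. Let a dot denote the
derivative in a direction $\dot p\in\ker d\nu$. Since the Stokes matrices are
stationary, there are entire functions $\omega_0,\dots,\omega_{n-1}$ such that the
canonical solutions of \eqref{scalar}, in all sectors at once, satisfy
$$
\dot y=\omega_0y+\omega_1y'+\dots+\omega_{n-1}y^{(n-1)}.
$$
Near infinity, differentiating a canonical solution in $z$ multiplies its size by
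$|z|^k$. Differentiating it in the direction $\dot p$ multiplies its size by only
$o(|z|^k)$, because $\deg\dot p\leq d-2$. This forces
$\omega_1,\dots,\omega_{n-1}$ to tend to zero, so they vanish. Substituting
$\dot y=\omega_0y$ into the derivative of \eqref{scalar} gives $\dot p=0$.

The functions $\omega_r$ form the first row of the matrix $\Omega=\dot YY^{-1}$ of
M.~Jimbo, T.~Miwa and K.~Ueno \cite{jmu}. The gluing of this matrix across
sectors, and its expression \eqref{jmuformula} near the pole, are their ideas.
Alley's proof, the only earlier one we know for general $n$, also starts from
$\Omega$. It retains the fact that $\Omega$ is a polynomial solution of the
isomonodromy equation. It then expands $\Omega$ in a basis adapted to the
principal $\mathfrak{sl}(2,\C)$, establishes a sign property of the structure
constants, reduces $n^2-1$ differential equations to $n-1$ equations of higher
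order, and compares degrees. Our observation is that the rate of growth of
$\Omega$, which can be read off from \eqref{jmuformula}, makes all of these steps
unnecessary. From \cite{alley} we take only the definition of $\nu$. The other
inputs are the classical theorem on canonical solutions, which is needed to define
$\nu$, and their regular dependence on parameters. The latter is also classical,
and we prove it in an appendix for completeness.

For $n=2$ the theorem goes back to I.~Bakken \cite{bakken}, who worked in the
setting of Y.~Sibuya's book \cite{sibuya} and allowed any degree. That case has
been extended to meromorphic projective structures on compact surfaces by
S.~Gupta and M.~Mj \cite{guptamj} and by T.~S\'erandour \cite{serandour}. Remark
\ref{alldegrees} shows that our argument also allows any degree, for every $n$.

\section{The Stokes Phenomenon}\label{stokes}

We use the conventions of \cite[Section 2]{boalch}, with the pole placed at
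infinity as in \cite{alley}. A prime denotes $d/dz$. Consider a system
\begin{equation}\label{system}
\Phi'=B\Phi,\qquad B=z^kB_0+z^{k-1}B_1+\dots+z^{k-N}B_N,
\end{equation}
where $k\geq1$ and the $n\times n$ matrices $B_1,\dots,B_N$ depend holomorphically
on a parameter $t$ in a complex affine space. We assume that $B_0$ is independent
of $t$ and has distinct eigenvalues, and we fix a matrix $f$ with
$$
f^{-1}B_0f=L=\diag(\lambda_1,\dots,\lambda_n).
$$
A direction $\theta\in\R$ is \emph{anti-Stokes} if
$(\lambda_a-\lambda_b)e^{i(k+1)\theta}\in\R_{<0}$ for some $a\neq b$. The set of
these directions is discrete and invariant under translation by $\pi/(k+1)$. If
$\alpha<\beta$ are consecutive anti-Stokes directions, then $\alpha<\arg z<\beta$
is a \emph{Stokes sector}. Its \emph{supersector} is
$$
\alpha-\frac{\pi}{2k+2}<\arg z<\beta+\frac{\pi}{2k+2}.
$$
On each sector we use the branch of $\log z$ given by these values of $\arg z$.

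\begin{theorem}[{\cite{bjl}; see \cite[Section 2]{boalch}}]\label{classical}
There are a unique formal series $\widehat F=f+O(z^{-1})$ in $z^{-1}$ and a unique
diagonal matrix $H=z^kL+\dots+z^{-1}\Lambda$, a Laurent polynomial involving only
the powers $z^k,\dots,z^{-1}$, such that
\begin{equation}\label{formal}
\widehat F'=B\widehat F-\widehat FH.
\end{equation}
Their coefficients are holomorphic in $t$. Let $\Psi=Q+\Lambda\log z$, where $Q$
is the polynomial without constant term for which $\Psi'=H$. For each $t$ and each
Stokes sector, \eqref{system} has a unique fundamental solution $\Phi=Fe^{\Psi}$
such that $F$ is asymptotic to $\widehat F$ as $z\to\infty$ in the supersector.
\end{theorem}

We call $\Phi$ the \emph{canonical solution} of the Stokes sector. Its dependence
on $t$ is described by the following standard fact, which goes back to Sibuya
\cite{sibuya62}. A proof is given in Appendix \ref{appendix}.

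\begin{proposition}\label{uniform}
The matrix $F$ is holomorphic in $(z,t)$. As $z\to\infty$ in a closed subsector of
the supersector, $F\to f$ locally uniformly in $t$.
\end{proposition}

Fix a direction $\theta_0$ which is not anti-Stokes, and put
$\theta_j=\theta_0+j\pi/(k+1)$ for $1\leq j\leq2k+2$. Let $\Phi_j=F_je^\Psi$ be
the canonical solution of the Stokes sector containing $\theta_j$. The
corresponding supersector contains the closed sector
$$
\Sigma_j=\Big\{z\neq0 \;\Big|\; |\arg z-\theta_j|\leq\frac{\pi}{2k+2}\Big\},
$$
and the sectors $\Sigma_1,\dots,\Sigma_{2k+2}$ cover $\C\setminus\{0\}$. The
\emph{Stokes matrices} are defined by
\begin{equation}\label{stokesdef}
\Phi_{j-1}=\Phi_jS_j\quad(2\leq j\leq 2k+2),\qquad
\Phi_{2k+2}=\Phi_1S_1e^{2\pi i\Lambda},
\end{equation}
each left side being continued counterclockwise into the next sector. For a
suitable ordering of the columns of $f$, independent of $t$, they lie alternately
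in $U_+$ and $U_-$.

We need one observation about $H$. For a formal series, $O(z^s)$ means that no
power above $z^s$ occurs.

\begin{lemma}\label{gap}
If $B=z^kB_0+O(z^s)$ with $s\geq-2$, then $H=z^kL+O(z^s)$.
\end{lemma}

\begin{proof}
Put $V=f^{-1}\widehat F=I+O(z^{-1})$ and $W=f^{-1}(B-z^kB_0)f=O(z^s)$. Equation
\eqref{formal} becomes
$$
V(H-z^kL)=z^k[L,V]+WV-V'.
$$
The commutator has zero diagonal and $V'=O(z^{-2})$. Hence
$V_{aa}(H_{aa}-z^k\lambda_a)=O(z^s)$ for each $a$, and $V_{aa}=1+O(z^{-1})$.
\end{proof}

\section{The Monodromy Map for Cyclic Opers}\label{opers}

Let $d=kn$ and take $p\in\mathcal P_{n,d}$ as the parameter. The companion system
of \eqref{scalar} is
\begin{equation}\label{companion}
Y'=AY,\qquad
A=\begin{pmatrix}
0&1&&\\
&\ddots&\ddots&\\
&&0&1\\
p&&&0
\end{pmatrix}.
\end{equation}
The columns of a solution have the form $(y,y',\dots,y^{(n-1)})^{\mathsf T}$, where
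$y$ solves \eqref{scalar}. Following \cite{alley}, set $\Phi=gY$ with
$g=\diag(z^{nk},z^{(n-1)k},\dots,z^k)$. For any matrix $X$ we have
\begin{equation}\label{conjugation}
(gXg^{-1})_{ab}=z^{(b-a)k}X_{ab}.
\end{equation}
Let $E$ be the matrix unit in position $(n,1)$, and let $C$ be the cyclic
permutation matrix obtained from $A$ by replacing $p$ with $1$. Then
$\Phi'=B\Phi$, where
\begin{equation}\label{B}
B=z^kC+z^{k-d}(p-z^d)E+\frac kz\,\diag(n,\dots,1)=z^kC+O(z^{k-2}).
\end{equation}
The last equality holds because $\deg(p-z^d)\leq d-2$ and $k\geq1$.

The eigenvalues of $C$ are the $n$th roots of unity, so Section \ref{stokes}
applies. We fix $f$ and $\theta_0$ independently of $p$. (The choice in
\cite{alley} is $\theta_0=\pi/(4n(k+1))$.) The \emph{monodromy map} is
$$
\nu(p)=(S_1,\dots,S_{2k+2}).
$$

The matrices $Y_j=g^{-1}\Phi_j$ solve \eqref{companion}, whose coefficients are
polynomial in $(z,p)$. By Proposition \ref{uniform}, they therefore extend to
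invertible holomorphic matrices on all of $\C\times\mathcal P_{n,d}$. By
\eqref{stokesdef},
\begin{equation}\label{Ystokes}
Y_{j-1}=Y_jS_j\quad(2\leq j\leq2k+2),\qquad Y_{2k+2}=Y_1S_1e^{2\pi i\Lambda}.
\end{equation}
It follows that $S_{2k+2}\cdots S_1=e^{-2\pi i\Lambda}$ and that each $S_j$ is
holomorphic in $p$. Thus $\nu$ is a holomorphic map to $\mathcal B$.

\section{Proof of Theorem \ref{immersion}}\label{proof}

Fix $p\in\mathcal P_{n,d}$ and a tangent vector $\dot p$, that is, a polynomial of
degree at most $d-2$. A dot denotes the derivative at $t=0$ along the line
$p+t\dot p$, with $z$ held fixed.

\begin{proposition}\label{liouville}
If $\dot p\in\ker d_p\nu$, then the first row of $\dot Y_1Y_1^{-1}$ is
$(\omega,0,\dots,0)$ for some entire function $\omega$.
\end{proposition}

\begin{proof}
Since $\dot S_j=0$, equation \eqref{Ystokes} gives $\dot Y_{j-1}=\dot Y_jS_j$ for
$j\geq2$. So the entire matrix function $\Omega=\dot Y_jY_j^{-1}$ is the same for
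all $j$. On $\Sigma_j$ we have $gY_j=F_je^\Psi$, where $g$ is independent of $p$
and $\Psi$ is diagonal. Hence
\begin{equation}\label{jmuformula}
g\Omega g^{-1}=\dot F_jF_j^{-1}+F_j\dot\Psi F_j^{-1}.
\end{equation}

Let $z\to\infty$ in $\Sigma_j$. By Proposition \ref{uniform}, $F_j\to f$ uniformly
for $|t|\leq1$. Thus $F_j$ and $F_j^{-1}$ are bounded, and $\dot F_j\to0$ by
Cauchy's estimate in $t$. By \eqref{B} and Lemma \ref{gap}, for every $t$ we have
$$
\Psi=\frac{z^{k+1}}{k+1}L+(\text{a polynomial in $z$ of degree}\leq k-1)
+\Lambda\log z .
$$
The first term is independent of $t$, so
$\dot\Psi=O(|z|^{k-1}+\log|z|)=o(|z|^k)$.

The right side of \eqref{jmuformula} is therefore $o(|z|^k)$. The finitely many
sectors $\Sigma_j$ cover $\C\setminus\{0\}$, so \eqref{conjugation} gives
$$
z^{(b-1)k}\,\Omega_{1b}(z)=o(|z|^k)\qquad\text{as $z\to\infty$ in $\C$}.
$$
For $b\geq2$ the entire function $\Omega_{1b}$ thus tends to zero at infinity, and
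it vanishes by Liouville's theorem.
\end{proof}

\begin{lemma}\label{leibniz}
Let $Y$ be a fundamental solution of the companion system of $p+t\dot p$,
holomorphic in $(z,t)$. If the first row of $\dot YY^{-1}$ is
$(\omega,0,\dots,0)$, then $\dot p=0$.
\end{lemma}

\begin{proof}
Each entry $y$ of the first row of $Y$ satisfies $\dot y=\omega y$.
Differentiating $y^{(n)}=(p+t\dot p)y$ at $t=0$ gives
$$
(\omega y)^{(n)}=p\,\omega y+\dot p\,y=\omega y^{(n)}+\dot p\,y .
$$
By the Leibniz rule, this says that
$$
(\omega^{(n)}-\dot p)\,y+\sum_{r=1}^{n-1}\binom nr\omega^{(n-r)}y^{(r)}=0 .
$$
This is a linear relation among the rows of the invertible matrix $Y$, so all its
coefficients vanish. The coefficient of $y^{(n-1)}$ gives $\omega'=0$. The
coefficient of $y$ then gives $\dot p=\omega^{(n)}=0$.
\end{proof}

These two statements prove the theorem.

\begin{restated}
Let $d=kn$ with $k\geq1$ an integer. Then $\nu:\mathcal P_{n,d}\to\mathcal B$ is a
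holomorphic immersion.
\end{restated}

\begin{proof}
We saw in Section \ref{opers} that $\nu$ is holomorphic. If
$\dot p\in\ker d_p\nu$, then Proposition \ref{liouville} and Lemma \ref{leibniz},
applied to $Y=Y_1$, give $\dot p=0$.
\end{proof}

The same proof gives two further results.

\begin{remark}
The differential $d_p\nu$ remains injective modulo the tangent space to the orbit
of $T$, acting on $\mathcal B$ by conjugation. Indeed, suppose that
$\dot S_j=[\tau,S_j]$ for all $j$, with $\tau$ a constant diagonal matrix. Replace
$Y_j$ by $Y_je^{t\tau}$. Then $S_j$ becomes $e^{-t\tau}S_je^{t\tau}$, whose
derivative at $t=0$ is zero, and $\dot\Psi$ becomes $\dot\Psi+\tau$, which is still
$o(|z|^k)$. As before, $\dot p=0$.
\end{remark}

\begin{remark}\label{alldegrees}
For arbitrary $d\geq2$, put $z=x^n$, $m=d+n-1$ and
$g=\diag(x^{nd},\dots,x^{2d},x^d)$. Then $\Phi=gY(x^n)$ satisfies
$$
\frac{d\Phi}{dx}=\Big(nx^mC+nx^{m-nd}\big(p(x^n)-x^{nd}\big)E
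+\frac dx\,\diag(n,\dots,1)\Big)\Phi .
$$
Define $\nu(p)$ to be the tuple of $2m+2$ Stokes matrices of this system. Lemma
\ref{gap}, with $s=\max(d-n-1,-1)$, gives
$\dot\Psi=O(|x|^{d-n}+\log|x|)=o(|x|^d)$. If $\dot p\in\ker d_p\nu$, then
\eqref{jmuformula} gives $x^{(b-1)d}\,\Omega_{1b}(x^n)=o(|x|^d)$. Again
$\Omega_{1b}=0$ for $b\geq2$, and Lemma \ref{leibniz} applies. So this map is a
holomorphic immersion for all $n,d\geq2$.
\end{remark}

\appendix
\section{Dependence on Parameters}\label{appendix}

We prove Proposition \ref{uniform} by the usual method of integral equations. Let
$t$ range over a bounded ball; all estimates are uniform in $t$ unless $t$ is
fixed explicitly. Choose a direction $\theta$ in the Stokes sector. The coordinate
$w=(e^{-i\theta}z)^{k+1}$ identifies $|\arg z-\theta|<\pi/(2k+2)$ with the
half-plane $\re w>0$. As $\theta$ varies, these sectors cover the supersector. By
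compactness, it suffices to show that $F$ is holomorphic in $(w,t)$ for large
$\re w$, and that $F\to f$ uniformly as $\re w\to\infty$. Holomorphy for the
remaining $z$ then follows from the differential equation.

Let $M$ be the truncation of $\widehat F$ after the term in $z^{-k-1}$. By
\eqref{formal}, $BM-MH-M'=O(z^{-2})$. With $\varepsilon=1/(k+1)$, we therefore
have
$$
R:=M^{-1}(BM-MH-M')\frac{dz}{dw}=O(|w|^{-1-\varepsilon}).
$$
Put $\psi_{ab}=\Psi_{aa}-\Psi_{bb}$. The matrix $MUe^\Psi$ solves \eqref{system}
exactly when
\begin{equation}\label{Ueq}
\frac{dU_{ab}}{dw}=\frac{d\psi_{ab}}{dw}\,U_{ab}+(RU)_{ab}
\qquad\text{for all }a,b.
\end{equation}

As $w\to\infty$, the derivative $d\psi_{ab}/dw$ tends to
$\mu_{ab}=\varepsilon(\lambda_a-\lambda_b)e^{i(k+1)\theta}$. For $a\neq b$ we have
$\mu_{ab}\notin\R_{\leq0}$, since $\theta$ is not anti-Stokes. We can thus choose
$u_{ab}\in\C$ with $\re u_{ab}>0$ and $\re(\mu_{ab}u_{ab})>0$. Put $u_{aa}=1$. If
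$\rho$ is large, then $\re\psi_{ab}$ is nondecreasing along every ray
$w+\R_{\geq0}u_{ab}$ with $\re w>\rho$. For $U$ bounded and holomorphic in $(w,t)$
on $\re w>\rho$, define
$$
(KU)_{ab}(w)=-\int_{w+\R_{\geq0}u_{ab}}
e^{\psi_{ab}(w)-\psi_{ab}(\xi)}\,(RU)_{ab}(\xi)\,d\xi .
$$
The exponential has modulus at most $1$. So the integrals converge uniformly, $KU$
is holomorphic, and
$$
|KU(w)|\leq c\,(\re w)^{-\varepsilon}\sup|U|
$$
with $c$ independent of $\rho$. For large $\rho$, the operator $K$ is a
contraction, and $U=I+KU$ has a bounded solution holomorphic in $(w,t)$.
Differentiating the integral shows that $U$ satisfies \eqref{Ueq}. The estimate
shows that $MU\to f$ uniformly as $\re w\to\infty$.

It remains to see that $MU=F$. Fix $t$ and write $MUe^\Psi=\Phi G$, with $G$
independent of $z$. Along each ray $\R_{>0}u_{ab}$ we have
$$
e^\Psi Ge^{-\Psi}=F^{-1}MU\to I .
$$
The $(a,b)$ entry of the left side is $e^{\psi_{ab}}G_{ab}$. For $a=b$ this gives
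$G_{aa}=1$. For $a\neq b$ the exponential tends to infinity along the ray, so
$G_{ab}=0$. Hence $G=I$ and $F=MU$. \qed

\end{document}
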